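\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,lettrine}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\opener}[2]{\medskip\lettrine[lines=2,lhang=0.33,loversize=0.25]{#1}{#2}}
\newcommand{\result}[2]{\begin{quote}\textbf{(#1)}\ \itshape #2\end{quote}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}

\title{\textbf{\textsc{Vorticity and the Conservation Laws\\ of the Carrollian Scalar Field}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the local conservation laws of the conformally coupled magnetic scalar on a general $(d+1)$-dimensional Carrollian spacetime, for $d\geq3$, and for $d=2$ in the presence of vorticity. No isometry is assumed, and currents may depend arbitrarily on the field and on finitely many derivatives. All laws turn out to be at most quadratic. For nowhere-vanishing vorticity we find the optimal bound on the number of spin-two currents in every dimension and, at $d=2$, the optimal bound $s^3$ for every even spin $s$. The null boundary of Taub--NUT saturates the latter through a hidden $\mathfrak{su}(2,1)$, which contains non-Carrollian diffeomorphisms. With rotation, exactly $s$ currents of spin $s$ remain. On closed spatial sections all magnetic charges are trivial when the Ehresmann connection vanishes, whereas on the boundary of Kerr the energy and a tower of higher charges are non-zero.
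\end{abstract}

\opener{C}{arrollian symmetry} began as a contraction of the Poincar\'e group \cite{Levy,SenGupta}, and owes much of its present interest to the geometry of null infinity \cite{DGH,Ruzziconi}. Its scalar fields come in an electric and a magnetic version \cite{Gupta,HSR,deBoer}. Rivera-Betancour and Vilatte \cite{RBV} studied both with conformal coupling on a general background, using the currents that \cite{PPRS} attaches to conformal Killing fields. The electric currents are always conserved. The magnetic ones are conserved if the Killing field also preserves the clock form up to scale, and for vanishing Ehresmann connection their charges are then boundary terms. Later results on the symmetries of these fields concern mainly theories with local Carroll-boost invariance. Such theories were built on curved backgrounds in \cite{BOSS}, where the magnetic action is supplemented with constraints, and their higher symmetries on the boundary of Minkowski spacetime were studied in \cite{BCP1,BCP2}.

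For the unconstrained magnetic theory of \cite{RBV}, this leaves open which conserved currents exist besides the Killing ones, how many there can be, and whether their charges can be non-zero. We answer these questions by providing: (\romannumeral1) the form of all local conservation laws; (\romannumeral2) optimal bounds on their number; (\romannumeral3) the three-dimensional backgrounds with maximal symmetry; (\romannumeral4) a vanishing and a non-vanishing theorem for charges; (\romannumeral5) the complete answer on the Kerr--Taub--NUT boundaries. These are statements (A) to (E) below. Two lemmas and a curvature computation are worked out in the appendix.

Our guiding observation is that vorticity turns the magnetic operator into a sub-Laplacian, and several mathematical results are therefore close to ours. On the flat Heisenberg group, Bozhkov and Freire found the Noether point symmetries and their currents in three dimensions \cite{BF}, and Vlas\'akov\'a determined the linear symmetry operators of all orders \cite{Vlasakova}, following Eastwood's work on the Laplacian \cite{Eastwood}. Non-linear symmetries were excluded for non-parabolic second-order equations by Shapovalov and Shirokov \cite{SS}. Here the background is curved and the symbol is degenerate; for $d=2$ the symbol also factorizes, and non-linear laws do exist at zero vorticity.

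\opener{T}{he magnetic scalar} lives on a connected Carrollian manifold $\mathscr M$ of dimension $d+1\geq3$. We adopt the conventions of \cite{RBV}, except that we use $\tau=-\mu$ in place of their clock form $\mu$. The geometric data, all smooth, are
\begin{equation}
\dd\ell^2=a_{ij}\dd x^i\dd x^j,\qquad \upsilon=\frac1\Omega\partial_t,\qquad \tau=\Omega\,\dd t-b_i\dd x^i .
\end{equation}
The horizontal vectors $\hat\partial_i=\partial_i+b_i\upsilon$ span $\ker\tau$. The acceleration $\varphi_i$ and the vorticity $\varpi_{ij}$ are read off from
\begin{equation}\label{dtau}
\dd\tau=\varphi_i\,\dd x^i\wedge\tau-\varpi_{ij}\,\dd x^i\wedge\dd x^j,\qquad [\hat\partial_i,\hat\partial_j]=2\varpi_{ij}\upsilon .
\end{equation}
We write $\hat\nabla_i$ for the Levi-Civita--Carroll derivative, $\hat r$ for its scalar curvature, and $\dv$ for the divergence with respect to $\sqrt a\,\Omega\,\dd t\,\dd^dx$. Formal adjoints refer to the same measure. With the cometric $h=a^{ij}\hat\partial_i\otimes\hat\partial_j$ and $\Delta\Phi=\dv(h\,\dd\Phi)$, the Weyl-invariant magnetic action of \cite{RBV} is
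\begin{equation}\label{action}
S_{\rm m}=-\frac12\int\dd t\,\dd^dx\sqrt a\,\Omega\left(h(\dd\Phi,\dd\Phi)+\mathcal V\Phi^2\right),\qquad
\mathcal V=\frac{d-1}{4d}\left(\hat r-2\hat\nabla_i\varphi^i-2\varphi_i\varphi^i\right),
\end{equation}
and its equation of motion is
\begin{equation}\label{eom}
L\Phi=0,\qquad L=-\Delta+\mathcal V=L^\dagger .
\end{equation}
No condition is placed on the shear or on the time dependence of the background.

\opener{C}{onservation laws} are understood in the usual local sense. A current $J$ is a vector field whose components are smooth functions of the point, of $\Phi$ and of finitely many derivatives of $\Phi$. We write $\approx$ for equality modulo \eqref{eom} and its derivatives. A current is \emph{conserved} if $\dv J\approx0$. It is \emph{trivial} if near each point $\sqrt a\,\Omega J^\mu\approx\partial_\nu\Sigma^{\mu\nu}$, with $\Sigma^{\mu\nu}$ local and antisymmetric. A conservation law is a conserved current modulo trivial ones.

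Since $a^{11}\neq0$, Eq.~\eqref{eom} can be solved for $\partial_1^2\Phi$. The Noether correspondence for equations of this form \cite{MA}, \cite[Sec.~4.3]{Olver} states the following. Locally, after adding terms that vanish on-shell, a conserved current obeys an identity
\begin{equation}\label{char}
\dv J=\chi\,L\Phi ,
\end{equation}
and it is trivial if and only if its \emph{characteristic} $\chi$ vanishes on-shell. The on-shell value of $\chi$ is thus globally defined and labels the law. The Euler--Lagrange derivative of \eqref{char} gives $L\chi\approx0$.

The basic examples come from Green's identity,
\begin{equation}\label{green}
W(\Phi_1,\Phi_2)=\Phi_2\,h\,\dd\Phi_1-\Phi_1\,h\,\dd\Phi_2,\qquad \dv W(\Phi_1,\Phi_2)=\Phi_1L\Phi_2-\Phi_2L\Phi_1 .
\end{equation}
Our first result is that there are no others.

\result{A}{Let $d\geq3$, or let $d=2$ with $\varpi_{ij}\neq0$ on a dense set. Every conservation law is represented by
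\begin{equation}\label{allJ}
J=W(\psi,\Phi)+\tfrac12W(D\Phi,\Phi),
\end{equation}
where $\psi$ is a fixed solution of \eqref{eom} and $D$ is a linear differential operator obeying
\begin{equation}\label{var}
LD+D^\dagger L=0 .
\end{equation}
Every such current is conserved. The law determines $\psi$, and it determines $D$ up to operators of the form $PL$.}

By \eqref{green} and \eqref{var}, the current \eqref{allJ} is conserved with characteristic $\psi+D\Phi$, which proves the last two sentences. Conversely, let $\chi$ be any characteristic. Lemma~1 of the appendix shows that $L\chi\approx0$ forces $\chi\approx\psi+D_0\Phi$, with $D_0$ linear; a partition of unity makes $D_0$ global. Setting $\Phi=0$ gives $L\psi=0$.

It remains to arrange \eqref{var}. Locally, let $D_1$ be the linearization at $\Phi=0$ of the function $\chi$ in \eqref{char}, so that $D_0=D_1+PL$. The quadratic part of \eqref{char} says that $(D_1\Phi)L\Phi$ is a divergence. Its Euler--Lagrange derivative therefore vanishes, which is \eqref{var} for $D_1$. Hence $LD_0=D_0'L$, with $D_0'=-D_1^\dagger+LP$. The operator $D_0'$ is global because this relation determines it uniquely. Now, \emph{whenever} $LD_0=D_0'L$, the adjoint relation $D_0^\dagger L=LD_0'^\dagger$ shows that
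\begin{equation}\label{sym}
D=\tfrac12\left(D_0-D_0'^\dagger\right)
\end{equation}
satisfies \eqref{var}. In the present case $D=D_1+\frac12(P-P^\dagger)L$, so $\chi\approx\psi+D\Phi$ and (A) follows.

The first term of \eqref{allJ} merely expresses the superposition principle, and we concentrate on the quadratic laws. If $k$ is the least order of an operator $D+PL$, we call $s=k+1$ the \emph{spin} of the law. The map \eqref{sym} does not raise the order, so this least order is reached by a solution of \eqref{var}. The highest-order part of \eqref{var} then requires $k$ to be odd, and spins are even. We denote by $N_s$ the dimension of the space of quadratic laws of spin at most $s$, modulo those of lower spin.

Spin two is the case of energy and momenta. For $D=\xi+f$, with $\xi$ any vector field on $\mathscr M$, we have $D^\dagger=-\xi-\dv\xi+f$. The second-order part of $LD+D^\dagger L$ is $\mathscr L_\xi h+(\dv\xi-2f)h$. When it vanishes, what is left is real, self-adjoint and of order at most one. It is therefore a multiplication operator, which we evaluate on the constant $1$. Thus \emph{$\xi$ generates a spin-two law if and only if}, for some function $\lambda$,
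\begin{equation}\label{spin2}
\mathscr L_\xi h=-\lambda h,\qquad \xi(\mathcal V)+\lambda\mathcal V+\Delta f=0,\qquad f=\tfrac12(\dv\xi-\lambda).
\end{equation}
The first equation implies that $\xi$ preserves $\ker\tau$. For a conformal Killing field this is the extra condition of \cite{RBV}. If it fails, no conserved current at all has a characteristic $\xi(\Phi)+f\Phi$. On the other hand, nothing in \eqref{spin2} requires $\xi$ to preserve the direction of $\upsilon$, so $\xi$ need not generate a Carrollian diffeomorphism.

\opener{V}{orticity controls the number of currents.} On the flat background $\Omega=1$, $b_i=0$, $a_{ij}=\delta_{ij}$, every $\xi=F(t)\partial_t$ solves \eqref{spin2}, and $N_2$ is infinite. For $d=2$, with a complex coordinate $\zeta$, there is also the non-trivial cubic current $\mathrm{Re}\left[(\partial_\zeta\Phi)^3\partial_{\bar\zeta}\right]$. The assumption on the vorticity can therefore be dropped neither from (A) at $d=2$, nor from the next statement.

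\result{B}{If the vorticity vanishes nowhere, every $N_s$ is finite, and
\begin{equation}\label{N2}
N_2\leq\begin{cases}\frac14(d+2)(d+6)&\text{for } d=2,4,6,8,10,12,\\[2pt] \frac12(d^2-3d+12)&\text{for all other } d.\end{cases}
\end{equation}
For $d=2$ and every even $s$,
\begin{equation}\label{Ns}
N_s\leq s^3 .
\end{equation}
Each of these bounds is attained.}

Let $H=h^{\mu\nu}p_\mu p_\nu$, and let $K(x,p)$ be the principal symbol of a solution $D$ of \eqref{var} of odd order $k$. Since $[L,D]=-(D+D^\dagger)L$, the Poisson bracket satisfies
\begin{equation}\label{CKT}
\{H,K\}=0 \pmod H .
\end{equation}
Call $\mathfrak K_k$ the space of solutions of \eqref{CKT} that are homogeneous polynomials of degree $k$ in $p$, taken modulo multiples of $H$. If $K$ is a multiple of $H$, subtracting some $PL$ lowers the order of $D$. Consequently $N_{k+1}\leq\dim\mathfrak K_k$.

At a point $x$, take the components of the vorticity in an orthonormal frame and form the homogeneous background
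\begin{equation}\label{model}
\Omega=1,\qquad a_{ij}=\delta_{ij},\qquad b_j=\varpi_{ij}x^i,\qquad \varpi_{ij}\ \text{constant}.
\end{equation}
According to Lemma~2, $\dim\mathfrak K_k$ is at most the number of polynomial solutions of \eqref{CKT} on \eqref{model}. This number is finite, and equals $(k+1)^3$ for $d=2$. This proves finiteness and \eqref{Ns}. Equality in \eqref{Ns} will be reached in (C).

For $k=1$ we must count the vector fields of \eqref{model} with $\mathscr L_\xi h\propto h$. This background is a Carnot group, and a theorem of Cowling and Ottazzi \cite{CO} leaves two options for its conformal algebra. Either it is spanned by the translations, the dilation and the isometric derivations, or it is a simple algebra of real rank one having the group as its Iwasawa nilpotent factor. Our group has a one-dimensional commutator subgroup. The second option thus means that $d$ is even and the algebra is $\mathfrak{su}(\frac d2+1,1)$, of dimension $\frac14(d+2)(d+6)$.

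In the first option the isometric derivations are the rotations preserving $\varpi_{ij}$. For vorticity of rank $2r$ they lie in $\mathfrak u(r)\oplus\mathfrak{so}(d-2r)$, so the dimension is at most
\begin{equation}
d+2+r^2+\tfrac12(d-2r)(d-2r-1).
\end{equation}
This is convex in $r$, and only the endpoints matter. At $r=1$ it equals $\frac12(d^2-3d+12)$. For $d=2m+1$ the value at $r=m$ is smaller than that by $(m-1)(m-2)\geq0$. For $d=2m$ the value at $r=m$ is below $\frac14(d+2)(d+6)$. Finally, $\frac14(d+2)(d+6)$ exceeds $\frac12(d^2-3d+12)$ exactly when $d^2-14d+12<0$. This gives \eqref{N2}.

Both values occur on \eqref{model}, where $\mathcal V=0$. Translations, rotations and the dilation $x^i\partial_i+2t\partial_t$ have constant $f$ and satisfy \eqref{spin2}; for $r=1$ they number $\frac12(d^2-3d+12)$. If $\varpi_{ij}$ is proportional to an orthogonal complex structure, $L$ is the CR Yamabe operator of the Heisenberg group, whose action is invariant under the whole of $\mathfrak{su}(\frac d2+1,1)$ \cite{JL}.

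\opener{T}{hree-dimensional spacetimes} are those relevant to four-dimensional gravity, and for them we can say when the symmetry is maximal. Suppose that the vorticity vanishes nowhere. The plane field $\ker\tau$ is then a contact structure, and the conformal class of $a_{ij}$ makes it a CR structure. The orthonormal component $\varpi_{12}$ has Weyl weight one, so there is a distinguished Weyl frame and orientation with $2\varpi_{12}=-1$. In this frame $a_{ij}$ is the Levi metric of $\tau$, and $\tau\wedge\dd\tau$ is the measure. We show in the appendix that
\begin{equation}\label{yamabe}
L=-\Delta+\tfrac14R_{\rm W}+U,\qquad U=\tfrac18\hat\nabla_i\varphi^i ,
\end{equation}
where $R_{\rm W}$ is the Webster curvature. The first two terms form the CR Yamabe operator, whose action is invariant under $\tau\to\Lambda^2\tau$, $h\to\Lambda^{-2}h$, $\Phi\to\Phi/\Lambda$ \cite{JL}. This is a second Weyl symmetry, of dynamical exponent two, and it is broken only by $U$.

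\result{C}{Let $d=2$, with nowhere-vanishing vorticity. If $N_2\geq5$, then $U=0$ and the CR structure is locally that of the unit sphere of $\mathbb C^2$. Conversely, if these two conditions hold and $\mathscr M$ is simply connected, the spin-two symmetries form $\mathfrak{su}(2,1)$ and $N_s=s^3$ for all even $s$.}

The first equation in \eqref{spin2} says that $\xi$ is a CR vector field. In the distinguished frame it implies $\mathscr L_\xi\tau=\lambda\tau$, $\dv\xi=2\lambda$ and $f=\lambda/2$. By the invariance just recalled, the second equation holds automatically for the potential $\frac14R_{\rm W}$. It therefore reduces to
\begin{equation}
\mathscr L_\xi(U\tau)=0 .
\end{equation}
By Lemma~2, $\xi$ is determined by its restriction to any open set. If $U\neq0$ somewhere, $\xi$ preserves there the contact form $|U|\tau$. It then preserves the associated Riemannian (Webster) metric and the unit Reeb field, which leaves at most $3+1$ parameters. If the CR structure is not spherical, Cartan's curvature is non-zero on some open set, where at most three independent CR fields exist \cite{Cartan}. This proves the first assertion.

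For the converse, the developing map to the sphere provides eight solutions of \eqref{spin2}, spanning $\mathfrak{su}(2,1)$. A product $D_0$ of $k$ of the corresponding operators obeys $LD_0=D_0'L$, and for odd $k$ the operator \eqref{sym} has the same principal symbol as $D_0$. The complex span of these symbols modulo $H$ is a finite-dimensional $\mathfrak{sl}(3,\mathbb C)$ module. It contains the $k$th power of the symbol of a highest-root vector. This power is not divisible by $H$, which has two distinct linear factors at each point. It is thus a non-zero highest-weight vector of weight $(k,k)$, and generates a module of dimension $(k+1)^3$. Together with \eqref{Ns}, this completes the proofs of (B) and (C).

\opener{C}{harges require global solutions}, and a non-trivial current may well carry none. Take $\mathscr M=\mathbb R\times\mathscr S$, with $\mathscr S$ connected, compact and without boundary, and any $d\geq2$. On smooth solutions, a conserved current defines the time-independent quantity $Q=\int_{\mathscr S}\dd^dx\sqrt a\,\Omega J^t$.

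\result{D}{If $b_i=0$, the charge of every conserved current is independent of the solution. Suppose instead that $\Omega=1$, that $a_{ij}$ and $b_i$ are time-independent, that $-\nabla^2+\mathcal V$ is strictly positive on $\mathscr S$, and that $b_i\dd x^i$ is not exact. Then there are smooth global solutions on which the charges $Q_s$ associated with $D=\partial_t^{s-1}$, $s=2,4,\ldots$, are all non-zero. The charge $Q_2$ is the total energy.}

When $b_i=0$, the operator $L$ has no time derivative, so a solution remains one when multiplied by any function of $t$. Choosing this function equal to $1$ near one instant and to $0$ near another, we obtain $Q[\Phi]=Q[0]$. This extends the vanishing observed in \cite{RBV} from Killing currents to all currents.\footnote{There is no conflict with the non-zero charges found in \cite{RBV} for conformally stationary fields. Those currents are conserved only on a subset of the solutions.}

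In the second situation, $L(\ee^{\kappa t}\psi)=\ee^{\kappa t}L_\kappa\psi$ for $\psi=\psi(\mathbf x)$ and real $\kappa$, where
\begin{equation}
L_\kappa=-(\nabla^i+\kappa b^i)(\nabla_i+\kappa b_i)+\mathcal V,\qquad L_\kappa^\dagger=L_{-\kappa}.
\end{equation}
We borrow the method used for positive solutions of periodic elliptic equations (see \cite{KP}). By the Krein--Rutman theorem, the real elliptic operator $L_\kappa$ has a unique eigenvalue $\epsilon(\kappa)$ with a positive eigenfunction $\psi_\kappa=\ee^{w}$. This eigenvalue is algebraically simple, so $\epsilon$ and $w$ can be taken smooth in $\kappa$. It is shared by the adjoint, so $\epsilon$ is even. Setting $A_i=\partial_iw+\kappa b_i$, we have $\epsilon=\mathcal V-\nabla_iA^i-A_iA^i$. Two derivatives with respect to $\kappa$, denoted by primes, give
\begin{equation}
\epsilon''=-\nabla^2w''-2A^i\partial_iw''-2|A'|^2=\psi_\kappa^{-1}(L_\kappa-\epsilon)(\psi_\kappa w'')-2|\dd w'+b|^2 .
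\end{equation}
Normalize $\int\sqrt a\,\psi_\kappa\psi_{-\kappa}=1$ and integrate against $\psi_\kappa\psi_{-\kappa}$. The first term drops, and
\begin{equation}
\epsilon''=-2\int_{\mathscr S}\dd^dx\sqrt a\,\psi_\kappa\psi_{-\kappa}\,|\dd w'+b|^2<0,
\end{equation}
because $b$ is not exact. Being even, strictly concave and positive at the origin, $\epsilon$ has one positive zero $\kappa_0$, and $\epsilon'(\kappa_0)<0$.

The functions $\Phi_\pm=\ee^{\pm\kappa_0t}\psi_\pm$, with $\psi_\pm=\psi_{\pm\kappa_0}$, are global solutions. First-order perturbation theory gives $\epsilon'=\int\sqrt a\,\psi_-L_\kappa'\psi_+$, and hence
\begin{equation}
\int_{\mathscr S}\dd^dx\sqrt a\,W^t(\Phi_+,\Phi_-)=\int_{\mathscr S}\dd^dx\sqrt a\,b^i\left(\psi_-\partial_i\psi_+-\psi_+\partial_i\psi_-+2\kappa_0b_i\psi_+\psi_-\right)=-\epsilon'(\kappa_0).
\end{equation}
For $\Phi=c_+\Phi_++c_-\Phi_-$ and even $s$, we conclude that
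\begin{equation}\label{Qs}
Q_s=c_+c_-\,\kappa_0^{s-1}\,|\epsilon'(\kappa_0)| .
\end{equation}
Lastly, on these backgrounds the on-shell energy density and flux of \cite{RBV} are
\begin{equation}
\Pi_{\rm m}=\frac1{2d}\hat\nabla_i\left(\Phi\hat\partial^i\Phi\right),\qquad \Pi^i_{\rm m}=-\partial_t\Phi\,\hat\partial^i\Phi+\frac{d-1}{2d}\partial_t\left(\Phi\hat\partial^i\Phi\right).
\end{equation}
Since $\hat\nabla_i=\nabla_i+b_i\partial_t$, the combination $\Pi_{\rm m}+b_i\Pi_{\rm m}^i$ equals $\frac12W^t(\partial_t\Phi,\Phi)$ up to a divergence on $\mathscr S$. Its integral, the total energy, is $Q_2$.

\opener{T}{he electric scalar} is much simpler, and we treat it for comparison. On $\mathbb R\times\mathscr S$ its equation has the form $\partial_t(m\,\partial_t\Phi)+v\Phi=0$, where $m=\sqrt a/\Omega$ and $v$ is fixed by the background. Choose two solutions $\psi_1,\psi_2$ with nowhere-vanishing Wronskian. The quantities $f_A=m(\psi_A\partial_t\Phi-\Phi\,\partial_t\psi_A)$ are time-independent on-shell, and together with their spatial derivatives they parameterize the on-shell derivatives of $\Phi$. In these variables the total time derivative acts on the explicit $t$-dependence only. Adding the trivial current with $\Sigma^{ti}=\int_0^tj^i\dd t$ to a conserved density $(\rho,j^i)$ then turns it into $(\rho|_{t=0},0)$. The electric laws are thus given by arbitrary local densities in $f_1$ and $f_2$, on every background. This is the curved and non-linear counterpart of the symmetries listed in \cite{BCP1}. Unlike the magnetic laws, they are insensitive to the geometry.

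\opener{K}{err--Taub--NUT spacetimes} illustrate all the magnetic statements. In the gauge of \cite{CMPPS,MPRV}, adapted to a principal null congruence, their null boundary is
\begin{equation}\label{KTN}
\dd\ell^2=\dd\vartheta^2+\sin^2\vartheta\,\dd\phi^2,\qquad \tau=\dd t-\beta\,\dd\phi,\qquad \beta=\alpha\sin^2\vartheta-2n\cos\vartheta ,
\end{equation}
with rotation parameter $\alpha$ and nut charge $n$. For $n\neq0$ we remove the axis. In the frame $X_1=\partial_\vartheta$, $X_2=(\partial_\phi+\beta\partial_t)/\sin\vartheta$ we find $\varpi_{12}=n+\alpha\cos\vartheta$, while $\mathcal V=\frac14$. Statement (A) applies unless $\alpha=n=0$.

\result{E}{For $\alpha=0$ and $n\neq0$, $N_s=s^3$ on every simply connected region. For $\alpha\neq0$, $N_s=s$ on every connected region, and the operators $D$ of \textup{(A)} are the odd polynomials in $\partial_t$ and $\partial_\phi$ with constant coefficients.}

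For $\alpha=0$ the vorticity is constant and $\varphi_i=0$, so $U=0$. The functions
\begin{equation}
z_1=\cos\tfrac\vartheta2\,\ee^{\ii\left(\frac t{4n}+\frac\phi2\right)},\qquad z_2=\sin\tfrac\vartheta2\,\ee^{\ii\left(\frac t{4n}-\frac\phi2\right)}
\end{equation}
are annihilated by $X_1-\ii X_2$, and identify the CR structure locally with that of the unit sphere.\footnote{That the Taub--NUT congruence carries this CR structure is classical; see \cite{NT}.} Statement (C) then gives $N_s=s^3$. The eight spin-two operators are
\begin{equation}\label{hidden}
D_\sigma=\sigma\,\partial_t+\frac1{2n}\big((X_2\sigma)X_1-(X_1\sigma)X_2\big)+\frac12(\partial_t\sigma),
\end{equation}
where $\sigma$ runs over the real and imaginary parts of $z_A\bar z_B$ and of $z_A$. The first four are time translation and rotations. The other four have time-dependent spatial components. They are not Carrollian diffeomorphisms, and no analysis of conformal Killing fields can detect them. As a check, $\Delta z_A=-\frac12z_A$, so for these four the second equation in \eqref{spin2} reads $(\mathcal V-\frac14)\partial_t\sigma=0$. They exist precisely at the conformal value of the coupling.

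For $\alpha\neq0$, set $u=\cos\vartheta=\tanh y$ and
\begin{equation}
B=\int\beta\,\dd y=\alpha u+n\ln(1-u^2).
\end{equation}
Then $H$ is proportional to $p_y^2+(p_\phi+\beta p_t)^2$. An element $K$ of $\mathfrak K_k$ is determined by its two restrictions $K^\pm$ to $p_y=\pm\ii(p_\phi+\beta p_t)$. These are homogeneous polynomials in $(p_\phi,p_t)$, and they obey
\begin{equation}\label{match}
\big(\partial_y\mp\ii(\partial_\phi+\beta\partial_t)\big)K^\pm=0,\qquad K^+=K^-\ \text{ at }\ (p_\phi,p_t)=(-\beta,1),
\end{equation}
where the first equation is \eqref{CKT}. Work in a coordinate box with $\varpi_{12}\neq0$. There the complexified $\mathfrak K_k$ is finite-dimensional, and $\partial_\phi$, $\partial_t$ act on it as commuting matrices. We show that both vanish, using that $\beta$ is a non-constant \emph{even} polynomial in $\tilde u=u+n/\alpha$.

A joint eigenvector has $K^\pm=\ee^{\nu_1(\phi\pm\ii y)+\nu_2(t\pm\ii B)}F^\pm(p_\phi,p_t)$, where $F^\pm$ have constant coefficients. By the matching condition neither is zero, and $\ee^{2\ii(\nu_1y+\nu_2B)}$ is a rational function of $\beta$. Its logarithmic $u$-derivative,
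\begin{equation}
\frac{2\ii(\nu_1+\nu_2\beta)}{1-u^2},
\end{equation}
is therefore an odd rational function of $\tilde u$. It tends to $2\ii\nu_2\alpha$ at infinity, so $\nu_2=0$. It then behaves as $-2\ii\nu_1/\tilde u^2$, so $\nu_1=0$. Hence $\partial_\phi$ and $\partial_t$ are nilpotent, and their joint kernel consists of the polynomials $F^+=F^-$.

If they were not both zero, some $K$ outside this kernel would have $\partial_\phi K=F_1$ and $\partial_tK=F_2$ inside it. Integrating \eqref{match} gives
\begin{equation}
K^\pm=(\phi\pm\ii y)F_1+(t\pm\ii B)F_2+F_3^\pm ,
\end{equation}
and the matching condition makes $yF_1+BF_2$, evaluated at $(-\beta,1)$, a polynomial in $\beta$. The functions $1$, $\ln(1+u)$ and $\ln(1-u)$ are independent over the rational functions. Thus $nF_2\pm\frac12F_1=0$, so that $F_1=0$ and $nF_2=0$. What remains is $(\alpha\tilde u-n)F_2$, which is even in $\tilde u$ only if $F_2=0$. This is a contradiction.

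On each box, $\mathfrak K_k$ is therefore spanned by the $k+1$ monomials in $p_\phi$ and $p_t$. By continuity the coefficients are the same throughout a connected region, including across the parallel where the vorticity may vanish. For odd $k$ the corresponding monomials in $\partial_\phi,\partial_t$ satisfy \eqref{var}, and (E) follows by induction on the order.

For Kerr proper ($n=0$), the form $\alpha\sin^2\vartheta\,\dd\phi$ is smooth on the whole sphere and is not closed, and $-\nabla^2+\frac14$ is positive. By (D), the magnetic energy and its higher partners \eqref{Qs} take non-zero values for every $\alpha\neq0$.

\opener{I}{n summary}, the conservation laws of the magnetic scalar are governed by the horizontal distribution and its metric, while the field of observers enters only through the measure and the potential. Conformal Killing fields are consequently neither sufficient nor necessary for producing a current. Vorticity removes the non-linear laws of the three-dimensional theory and leaves finitely many currents of each spin. It also permits non-zero charges, so the triviality met on Robinson--Trautman boundaries reflects their vanishing Ehresmann connection and is not a general feature of magnetic dynamics.

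Some questions remain. For $d\geq3$ and $s\geq4$ we have proved that $N_s$ is finite, but have not found its maximum. For $d=2$ we have not classified the currents on regions without vorticity. The solutions carrying the charges \eqref{Qs} grow exponentially in time and their energy has either sign, so their role in a quantum theory is unclear. Finally, we do not know a bulk interpretation of the four hidden generators \eqref{hidden}, which mix the null generators of the Taub--NUT boundary.

\appendix
\section*{Appendix: weights and curvature}

\opener{W}{eights} organize both lemmas. Let $X_I$ be a local orthonormal horizontal frame, so that
\begin{equation}
[X_I,X_J]=2\varpi_{IJ}\upsilon+\text{horizontal},\qquad L=-\sum_IX_I^2+\text{horizontal}+\mathcal V .
\end{equation}
Give weight $0$ to functions and weight $1$ to $X_I$. Differential operators modulo lower weight, with coefficients evaluated at a point $x$, form a graded algebra $\mathcal U$, which we complexify. If $\upsilon$ is given weight $1$, then $\mathcal U$ is the polynomial ring in the symbols $\pi_I$ of $X_I$ and $E$ of $\upsilon$. If $\upsilon$ is given weight $2$, then $\mathcal U$ is the enveloping algebra of $[X_I,X_J]=2\varpi_{IJ}(x)\upsilon$ with $\upsilon$ central. This is the algebra of invariant operators of \eqref{model}. For $d=2$ we set $Z=X_1-\ii X_2$ and $C=[\bar Z,Z]=-4\ii\varpi_{12}(x)\upsilon$.

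\result{Lemma 1}{Under the assumptions of \textup{(A)}, a local function $\chi$ with $L\chi\approx0$ is on-shell an affine function of $\Phi$ and its derivatives.}

Give $\upsilon$ weight $1$ if $d\geq3$. If $d=2$, give it weight $2$ and work where $\varpi_{12}\neq0$. Let $m_A$ run over the powers of $\upsilon$ multiplied by a basis of symmetric trace-free products of the $X_I$. By the Poincar\'e--Birkhoff--Witt theorem, the operators $m_AL^l$ form a basis of all differential operators, compatible with the weights. The $u_A=m_A\Phi$ are therefore free coordinates on the on-shell jets, and the $m_A$ give a basis of the module $\mathcal N=\mathcal U/\mathcal U\sum_IX_I^2$.

Write $\chi\approx\chi(x,u)$ and differentiate $L\chi\approx0$ along two independent on-shell jets $\Phi_1,\Phi_2$. As the field equation is linear, we get $L\mathsf G\approx0$ for the Hessian
\begin{equation}
\mathsf G=\sum_{A,B}\frac{\partial^2\chi}{\partial u_A\partial u_B}\,(m_A\Phi_1)(m_B\Phi_2).
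\end{equation}
Suppose that $\mathsf G\neq0$, and let $N$ be the largest total weight of a pair $(m_A,m_B)$ occurring in it. In the part of $L\mathsf G$ of weight $N+2$, no derivative falls on the coefficients. Evaluating these at a suitable $(x,u)$, we obtain a non-zero element of $\mathcal N\otimes\mathcal N$ annihilated by
\begin{equation}\label{cop}
\sum_I(X_I\otimes1+1\otimes X_I)^2 .
\end{equation}
We show that this operator is injective.

For $d\geq3$ the complex quadric $\pi_I\pi_I=0$ is irreducible, so $\mathcal N\otimes\mathcal N$ is an integral domain. The operator \eqref{cop} is multiplication by its non-zero element $2\pi_I\otimes\pi_I$, and is injective.

For $d=2$, the module $\mathcal N$ is free over $\mathbb C[C]$, with basis $v_0$, $v_m=Z^mv_0$ and $v_{-m}=\bar Z^mv_0$ for $m\geq1$. From $(Z\bar Z+\bar ZZ)v_0=0$ we find
\begin{equation}
\bar Zv_m=\left(m-\tfrac12\right)Cv_{m-1},\qquad Zv_{-m}=-\left(m-\tfrac12\right)Cv_{1-m},\qquad m\geq1 .
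\end{equation}
None of these coefficients vanishes. Hence $Z$ and $\bar Z$ are injective, and shift the label of $v$ by $+1$ and $-1$ respectively. The operator \eqref{cop} equals $2Z\otimes\bar Z+2\bar Z\otimes Z$ plus terms that preserve both labels. Given a non-zero element, let $M$ be its largest first label. The component of the image with first label $M+1$ comes from $2Z\otimes\bar Z$ alone, and is non-zero.

The Hessian of $\chi$ thus vanishes over a dense subset of $\mathscr M$, and by continuity everywhere. This proves Lemma~1.

\opener{T}{he symbol equation} \eqref{CKT} is treated by weighted prolongation, a technique developed for filtered manifolds in, e.g., \cite{Neusser,Kruglikov}. For $k=1$ the resulting inequality is of the Tanaka type proved in \cite{Kruglikov}. We give a direct argument for all $k$, which allows the rank and eigenvalues of the vorticity to vary.

\result{Lemma 2}{Suppose that the vorticity vanishes nowhere. For each $x$, the polynomial solutions of \eqref{CKT} on the model \eqref{model}, of degree $k$ in $p$ and modulo $H$, form a space of finite dimension $n_k(x)$. For $d=2$, $n_k(x)=(k+1)^3$. Moreover $\dim\mathfrak K_k\leq n_k(x)$, and an element of $\mathfrak K_k$ that vanishes on an open set is zero.}

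Write $K=\sum_{j=0}^kE^jK_j$, with $K_j$ trace-free of degree $k-j$ in $\pi$, and $K_{-1}=K_{k+1}=0$. Modulo $\pi_I\pi_I$, the coefficient of $E^j$ in \eqref{CKT} reads
\begin{equation}\label{chain}
\pi_IX_IK_j+2\varpi_{IJ}\pi_I\frac{\partial K_{j-1}}{\partial\pi_J}=\text{terms algebraic in }K_j\text{ and }K_{j+1},\qquad 0\leq j\leq k.
\end{equation}
Give weight $2$ to $\upsilon$ and weight $k-j$ to the components of $K_j$. The left-hand side is homogeneous. The right-hand side has lower weight, and vanishes on \eqref{model}. Let $\mathcal P$ be the graded left $\mathcal U$-module generated by the components of $K$, with the left-hand sides of \eqref{chain} as relations. Evaluating derivatives at the origin identifies the polynomial solutions on \eqref{model} with the graded dual of $\mathcal P$. Thus $n_k(x)=\dim\mathcal P$.

For $d=2$, put $\pi=\pi_1-\ii\pi_2$ and $K=\sigma_0E^k+\sum_{l=1}^kE^{k-l}(\sigma_l\pi^l+\sigma_{-l}\bar\pi^l)$. The relations become
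\begin{equation}
\bar Z\sigma_l=4\ii\varpi_{12}(l+1)\sigma_{l+1},\qquad Z\sigma_{-l}=-4\ii\varpi_{12}(l+1)\sigma_{-l-1},\qquad 0\leq l\leq k,
\end{equation}
with $\sigma_{\pm(k+1)}=0$, as in \cite{Vlasakova}. Eliminating all components but $\sigma_0$ leaves
\begin{equation}
\mathcal P=\mathcal U\big/\left(\mathcal UZ^{k+1}+\mathcal U\bar Z^{k+1}\right).
\end{equation}
Regard $Z$ and $\bar Z$ as the simple lowering operators of $\mathfrak{sl}(3,\mathbb C)$. This is then the standard presentation of the irreducible module of highest weight $(k,k)$ \cite[Sec.~21.4]{Humphreys}, whose dimension is $(k+1)^3$.

For $d\geq3$, the graded dual of $\mathcal P/\upsilon\mathcal P$ consists of the time-independent polynomial solutions. By \eqref{chain}, the first non-zero $K_j$ of such a solution is a conformal Killing tensor of Euclidean $\mathbb R^d$, and these form a finite-dimensional space in each rank \cite{Eastwood}. So $\mathcal P/\upsilon\mathcal P$ is finite-dimensional, and by induction on the weight $\mathcal P$ is finitely generated over $\mathbb C[\upsilon]$. Its rank is the dimension of $\mathcal P/(\upsilon-1)\mathcal P$. On this finite-dimensional space some commutator $[X_I,X_J]$ is a non-zero multiple of the identity, and taking the trace shows that the dimension is zero. Hence $\mathcal P$ is a finitely generated torsion module over $\mathbb C[\upsilon]$, and is finite-dimensional.

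Return now to $\mathscr M$. Choose frame derivatives $q_1,\ldots,q_{n_k(x)}$ of the components of $K$ that form a homogeneous basis of $\mathcal P$. Choose also $w_0\geq k$ exceeding all their weights by at least two. In each weight up to $w_0$, the $q$'s and the leading parts of the derivatives of \eqref{chain} span all derivatives of that weight at $x$. This is an open condition, so it holds near $x$, with smooth coefficients. By induction on the weight, every derivative of a solution, of weight at most $w_0$, is near $x$ a linear combination of the $q$'s. In particular $\dd q=\Gamma q$ for a fixed smooth matrix of one-forms $\Gamma$, and $q(x)=0$ implies $K=0$ near $x$.

This argument applies at every point. The set where $K$ vanishes to infinite order is therefore both open and closed. As $\mathscr M$ is connected, the map $K\mapsto q(x)$ is injective on $\mathfrak K_k$, which proves Lemma~2.

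\opener{T}{he Webster curvature} is computed in the frame $2\varpi_{12}=-1$, where \eqref{dtau} reads $\dd\tau=\varphi\wedge\tau+e^1\wedge e^2$. Here $(e^1,e^2,\tau)$ is dual to $(X_1,X_2,\upsilon)$. The spatial and temporal Carroll connections of \cite{RBV} combine into a metric connection with one-form $\omega=\omega^1{}_2=-\omega^2{}_1$. It obeys
\begin{equation}
\dd e^I+\omega^I{}_J\wedge e^J=\hat\gamma^I{}_J\,\tau\wedge e^J,\qquad \dd\omega(X_1,X_2)=\tfrac12\hat r,
\end{equation}
where $\hat\gamma_{ij}=\partial_ta_{ij}/2\Omega$ is symmetric. Put $V^I=(-\varphi_2,\varphi_1)$ and $\eta^I=e^I+V^I\tau$. Then $\dd\tau=\eta^1\wedge\eta^2$, and
\begin{equation}
\dd\eta^I+\omega^I{}_J\wedge\eta^J=\left(\hat\gamma^I{}_J-\hat\nabla_JV^I\right)\tau\wedge\eta^J+V^I\eta^1\wedge\eta^2 .
\end{equation}
The Tanaka--Webster connection \cite{Webster} is the one for which the last term is absent and the matrix multiplying $\tau\wedge\eta^J$ is symmetric. Since $\hat\nabla_1V_2-\hat\nabla_2V_1=\hat\nabla_i\varphi^i$, it is
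\begin{equation}
\omega_{\rm W}=\omega-V_I\eta^I-\tfrac12\hat\nabla_i\varphi^i\,\tau=\omega-V_Ie^I-\left(\varphi_i\varphi^i+\tfrac12\hat\nabla_i\varphi^i\right)\tau .
\end{equation}
Using $\dd\tau(X_1,X_2)=1$, we find
\begin{equation}
R_{\rm W}=\dd\omega_{\rm W}(X_1,X_2)=\tfrac12\hat r-\tfrac32\hat\nabla_i\varphi^i-\varphi_i\varphi^i .
\end{equation}
Comparison with \eqref{action} at $d=2$ gives $\mathcal V-\frac14R_{\rm W}=\frac18\hat\nabla_i\varphi^i$, which is \eqref{yamabe}.

\begin{thebibliography}{99}\small
\bibitem{Levy} J.-M. L\'evy-Leblond, \emph{Une nouvelle limite non-relativiste du groupe de Poincar\'e}, Ann. Inst. H. Poincar\'e A \textbf{3} (1965) 1.
\bibitem{SenGupta} N. D. Sen Gupta, \emph{On an analogue of the Galilei group}, Nuovo Cim. A \textbf{44} (1966) 512.
\bibitem{DGH} C. Duval, G. W. Gibbons and P. A. Horvathy, \emph{Conformal Carroll groups and BMS symmetry}, arXiv:1402.5894.
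\bibitem{Ruzziconi} R. Ruzziconi, \emph{Carrollian physics and holography}, arXiv:2602.02644.
\bibitem{Gupta} N. Gupta and N. V. Suryanarayana, \emph{Constructing Carrollian CFTs}, arXiv:2001.03056.
\bibitem{HSR} M. Henneaux and P. Salgado-Rebolledo, \emph{Carroll contractions of Lorentz-invariant theories}, arXiv:2109.06708.
\bibitem{deBoer} J. de Boer, J. Hartong, N. A. Obers, W. Sybesma and S. Vandoren, \emph{Carroll symmetry, dark energy and inflation}, arXiv:2110.02319.
\bibitem{RBV} D. Rivera-Betancour and M. Vilatte, \emph{Revisiting the Carrollian scalar field}, Phys. Rev. D \textbf{106} (2022) 085004, arXiv:2207.01647.
\bibitem{PPRS} A. C. Petkou, P. M. Petropoulos, D. Rivera-Betancour and K. Siampos, \emph{Relativistic fluids, hydrodynamic frames and their Galilean versus Carrollian avatars}, arXiv:2205.09142.
\bibitem{BOSS} S. Baiguera, G. Oling, W. Sybesma and B. T. S{\o}gaard, \emph{Conformal Carroll scalars with boosts}, arXiv:2207.03468.
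\bibitem{BCP1} X. Bekaert, A. Campoleoni and S. Pekar, \emph{Carrollian conformal scalar as flat-space singleton}, arXiv:2211.16498.
\bibitem{BCP2} X. Bekaert, A. Campoleoni and S. Pekar, \emph{Holographic Carrollian conformal scalars}, arXiv:2404.02533.
\bibitem{BF} Y. Bozhkov and I. L. Freire, \emph{Divergence symmetries of critical Kohn--Laplace equations on Heisenberg groups}, arXiv:math/0703698; \emph{Conservations laws for critical Kohn--Laplace equations on the Heisenberg group}, arXiv:math/0703711.
\bibitem{Vlasakova} Z. Vlas\'akov\'a, \emph{Symmetries of CR sub-Laplacian}, arXiv:1201.6219.
\bibitem{Eastwood} M. Eastwood, \emph{Higher symmetries of the Laplacian}, Ann. Math. \textbf{161} (2005) 1645.
\bibitem{SS} A. V. Shapovalov and I. V. Shirokov, \emph{Symmetry algebras of linear differential equations}, Theor. Math. Phys. \textbf{92} (1992) 697.
\bibitem{MA} L. Mart\'{\i}nez Alonso, \emph{On the Noether map}, Lett. Math. Phys. \textbf{3} (1979) 419.
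\bibitem{Olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.
\bibitem{CO} M. G. Cowling and A. Ottazzi, \emph{Conformal maps of Carnot groups}, arXiv:1312.6423, Theorems 3.2 and 4.1.
\bibitem{JL} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Diff. Geom. \textbf{25} (1987) 167.
\bibitem{Cartan} \'E. Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl. \textbf{11} (1932) 17.
\bibitem{KP} P. Kuchment and Y. Pinchover, \emph{Liouville theorems and spectral edge behavior on abelian coverings of compact manifolds}, arXiv:math-ph/0503010.
\bibitem{CMPPS} L. Ciambelli, C. Marteau, A. C. Petkou, P. M. Petropoulos and K. Siampos, \emph{Flat holography and Carrollian fluids}, arXiv:1802.06809.
\bibitem{MPRV} N. Mittal, P. M. Petropoulos, D. Rivera-Betancour and M. Vilatte, \emph{Ehlers, Carroll, charges and dual charges}, arXiv:2212.14062.
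\bibitem{NT} P. Nurowski and A. Trautman, \emph{Robinson manifolds as the Lorentzian analogs of Hermite manifolds}, Diff. Geom. Appl. \textbf{17} (2002) 175.
\bibitem{Neusser} K. Neusser, \emph{Prolongation on regular infinitesimal flag manifolds}, Int. J. Math. \textbf{23} (2012) 1250007.
\bibitem{Kruglikov} B. Kruglikov, \emph{Symmetries of filtered structures via filtered Lie equations}, arXiv:1401.6599.
\bibitem{Humphreys} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.
\bibitem{Webster} S. M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Diff. Geom. \textbf{13} (1978) 25.
\end{thebibliography}

\end{document}
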